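\documentclass[leqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{faithfulintro}{Theorem \ref{thm:faithful}}
\newtheorem*{sectionintro}{Theorem \ref{thm:section}}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\sX}{\mathscr X}
\newcommand{\sU}{\mathscr U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\td}{\widetilde}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\red}{red}

\title[Comparing skeletons and tropicalizations]{Short proofs of the comparison theorems for skeletons and tropicalizations}
\author{Claude}
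\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. Gubler, Rabinoff and Werner proved that the skeleton of any strictly semistable pair over $K^\circ$ has a faithful tropicalization. In the opposite direction, they proved that the multiplicity one locus of a tropicalization lifts continuously to the Berkovich space. We give short algebraic proofs of both theorems in their original generality. For the first, it suffices to tropicalize generators of the affine charts of the model. For the second, continuity comes from the fact that two positive upper semicontinuous functions with continuous product are continuous.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We fix an algebraically closed field $K$, complete for a non-trivial non-archimedean absolute value. We write $v=-\log|\cdot|$ for the valuation, $K^\circ$ for the valuation ring and $\Gamma=v(K^\times)$ for the value group.

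\subsection{Tropicalizations and skeletons}
There are two standard ways to attach a polyhedral set to a $K$-variety. The first uses coordinates. A closed immersion $\varphi=(f_1,\dots,f_n):U\to\Gm^n$ gives a map
\[
\trop_\varphi:U^\an\to\R^n,\qquad p\mapsto(-\log|f_1(p)|,\dots,-\log|f_n(p)|),
\]
whose image is the \emph{tropicalization} $\Trop(U)$. The second uses a model. A strictly semistable pair $(\sX,H)$ with generic fibre $X$ determines a \emph{skeleton} $S(\sX,H)\subset X^\an$. It was constructed by Berkovich \cite{Ber99} for $H=0$ and by Gubler, Rabinoff and Werner \cite{GRW16} in general.

\subsection{Earlier work}
For curves, Baker, Payne and Rabinoff compared the two constructions in both directions \cite[Theorems 6.22 and 6.24]{BPR16}. Their two theorems were extended to all dimensions in \cite[Theorems 9.5 and 10.6]{GRW16}; see also the survey \cite[\S7]{Wer15}.

Explicit sections of tropicalization maps are constructed in \cite{CHW14,DP16}, and subschemes of toric varieties are treated in \cite[\S8]{GRW17}. Kawaguchi and Yamaki \cite{KY16} obtain faithful tropicalizations from adjoint linear systems, and Amini, Piquerez and Wu \cite[\S12.4]{APW26} study a stronger notion of faithfulness. Model-theoretic methods embed a larger class of skeletons by finitely many rational functions \cite{Duc12,DHLY22}.

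\subsection{Goals}
The aim of this paper is to prove the two comparison theorems of \cite{GRW16} by simpler means. From that paper we take only the construction of the skeleton as a polyhedral complex, which is needed to state the first theorem and is recalled in \ref{par:pairs}--\ref{par:skeleton}. Its other principal results (the deformation retraction, the slope formula and the multiplicity formula) are neither used nor reproved here. Apart from the foundations of Berkovich spaces, our inputs are standard commutative algebra and, for the second theorem, the Bieri--Groves theorem.

\subsection{Faithful tropicalization}
The first theorem realizes a given skeleton inside a tropicalization, together with its integral affine structure.

\begin{faithfulintro}
For every strictly semistable pair $(\sX,H)$ with generic fibre $X$, there are a dense open subset $U\subset X$ and a closed immersion $\varphi:U\to\Gm^n$ such that $\trop_\varphi$ maps $S(\sX,H)$ homeomorphically onto a closed subset of $\R^n$ and is unimodular on each canonical polyhedron.
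\end{faithfulintro}

As in \cite{GRW16}, unimodularity is obtained by including local coordinates among the components of $\varphi$. The two substantial steps are done differently.

For injectivity, the original proof passes to a projective model by Chow's lemma and separates the generic points of the preimages of the strata. We observe instead that generators of an affine chart cut the corresponding polyhedron out of the skeleton (Lemma~\ref{lem:cut}). Injectivity follows at once.

For piecewise linearity of $-\log|f|$, the original proof enlarges the boundary divisor, tropicalizes the divisor of $f$, and applies the description of units in \cite[Proposition 2.11]{Gub07} on auxiliary formal models. We read it off from one algebraic equation for $f$, by the classical Newton polygon argument. The slopes are integers because \'etale maps do not enlarge value groups. Here we use the known interpretation of directional derivatives as valuations of higher rank, which is developed by Amini and Iriarte \cite{AI22}.

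\subsection{Section of tropicalization}
The second theorem realizes part of a given tropicalization inside the Berkovich space.

\begin{sectionintro}
Let $\varphi:U\to\Gm^n$ be a closed immersion of a variety, and let $Z\subset\Trop(U)$ be any set of points of tropical multiplicity one. For $\omega\in Z$, the Shilov boundary of $\trop_\varphi^{-1}(\omega)$ is a single point $s(\omega)$, and the section $s:Z\to U^\an$ is continuous. If $Z$ lies in the closure of its interior in $\Trop(U)$, then $\trop_\varphi$ has no other continuous section over $Z$.
\end{sectionintro}

In \cite{GRW16,GRW17}, the Shilov point is found by comparing two formal models of the fibre through a projection formula. We construct it from Noether normalization and Hensel's lemma. The last step of the construction adapts the classical bound for a supremum norm in terms of a minimal polynomial \cite[\S3.8]{BGR84}.

Continuity and uniqueness are proved in \cite{GRW16} first for a torus. They are then transferred to $U$ along a generic projection, using relative boundaries and finiteness theorems for affinoid spaces and their reductions. We keep only the idea of choosing coordinates adapted to a face of $\Trop(U)$. Every non-zero function $f$ divides a non-zero polynomial $h$ in these coordinates, and both assertions follow in a few lines from the equation $fg=h$.

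\section{Preliminaries}

\subsection{Notation and conventions}
Let $\fm$ be the maximal ideal of $K^\circ$. The residue field $\td K$ is infinite, and $\Gamma$ is divisible and dense in $\R$. For a $K^\circ$-module $M$ we put $\td M=M/\fm M$ and $M_K=M\otimes_{K^\circ}K$.

Varieties are integral, separated and of finite type. If $U=\Spec A$ is an affine $K$-variety, then $U^\an$ is the space of multiplicative seminorms $f\mapsto|f(p)|$ on $A$ extending the absolute value of $K$, with the topology of pointwise convergence.

\subsection{Integral $\Gamma$-affine polyhedra}
A function on $\R^k$ is \emph{integral $\Gamma$-affine} if it equals $w\mapsto\langle m,w\rangle+\gamma$ with $m\in\Z^k$ and $\gamma\in\Gamma$. The same term applies to maps whose components are such functions, and to polyhedra defined by finitely many inequalities between such functions.

Let $P$ be an integral $\Gamma$-affine polyhedron. A map $P\to\R^n$ is \emph{piecewise integral $\Gamma$-affine} if $P$ is a finite union of integral $\Gamma$-affine polyhedra on each of which the map is integral $\Gamma$-affine. It is \emph{unimodular on $P$} if, in addition, its restriction to each piece has an integral $\Gamma$-affine left inverse.

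\subsection{Tropicalization}\label{par:trop}
Let $\varphi:U=\Spec A\to\Gm^n$ be a closed immersion of a variety of dimension $d$. The map $\trop_\varphi$ is continuous and proper, hence closed. Its fibres $U_\omega=\trop_\varphi^{-1}(\omega)$ are affinoid spaces, and $A$ has dense image in their affinoid algebras. The Bieri--Groves theorem states that $\Trop(U)$ is a finite union of closed convex polyhedra, all of dimension $d$; see \cite{BG84} or \cite[Theorem 3.3]{Gub13}.

Given $\omega\in\Trop(U)$, choose a complete algebraically closed valued extension $L/K$ and a point $t\in\Gm^n(L)$ with valuation $\omega$. The \emph{initial degeneration} at $\omega$ is the special fibre of the schematic closure of $t^{-1}U_L$ in the torus over $L^\circ$. The point $\omega$ has \emph{tropical multiplicity one} if this scheme is irreducible and generically reduced.

\subsection{Commutative algebra}
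We record the facts that will be used.
\begin{itemize}
\item[(A1)] If a domain $A$ is algebraic over a subring $B$, then every non-zero $f\in A$ divides a non-zero element of $B$, namely the constant term of an equation of least degree for $f$.
\item[(A2)] A finitely generated torsion-free module over a valuation ring is free.
\item[(A3)] A finite algebra over the valuation ring of a complete non-archimedean field is a finite product of local rings. This is Hensel's lemma.
\item[(A4)] Let $W_0$ be a valuation ring of any rank. The localization of an \'etale $W_0$-algebra at a prime over the maximal ideal is a valuation ring with the same value group as $W_0$ \cite[Tag 0ASJ]{Stacks}.
\end{itemize}

\section{The skeleton of a strictly semistable pair}

In this section we recall the definition of the skeleton from \cite[\S\S3--4]{GRW16}. We then prove that the valuation of a rational function is piecewise linear on it.

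\subsection{Strictly semistable pairs}\label{par:pairs}
Let $\sX$ be an integral proper flat $K^\circ$-scheme whose generic fibre $X$ has dimension $d$. Let $H=\sum H_i$ be a finite sum of effective Cartier divisors with irreducible supports. The pair $(\sX,H)$ is \emph{strictly semistable} if $\sX$ is covered by open charts which are \'etale over rings of the form
\[
R_0=K^\circ[x_0,\dots,x_d]/(x_0\cdots x_r-\pi),\qquad 0<|\pi|<1,
\]
and on which each $H_i$ is trivial or has one of $x_{r+1},\dots,x_d$ as its equation. Note that $R_0$ is a domain with fraction field $K(x_1,\dots,x_d)$, over which $K(X)$ is finite.

Partition the special fibre according to which of its components and which of the $H_i$ pass through a point. The irreducible components of the parts are called \emph{strata}, and there are finitely many. For each stratum $S$ we fix a \emph{building block}. This is an affine chart $\sU_S=\Spec R_S$ around the generic point of $S$, small enough that the following hold.
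\begin{itemize}
\item[(i)] The set $S\cap\sU_S$ is the zero locus of $x_0,\dots,x_k$, where $x_{r+1},\dots,x_k$ are the equations of those $H_i$ which meet $\sU_S$.
\item[(ii)] A stratum $S'$ meets $\sU_S$ only if $S\subset\overline{S'}$.
\end{itemize}
The coordinates $x_i$ and the data $r,k,\pi$ depend on $S$.

\subsection{The skeleton}\label{par:skeleton}
Let $p\in X^\an$ have completed residue field $\mathscr H(p)$. Since $\sX$ is proper, the morphism $\Spec\mathscr H(p)\to X$ extends uniquely to $\Spec\mathscr H(p)^\circ\to\sX$. The image of the closed point is denoted by $\red(p)$. Put
\[
P_S=\{w\in\R_{\ge0}^k\mid w_1+\dots+w_r\le v(\pi)\}.
\]
The \emph{canonical polyhedron} $\Delta_S$ consists of the points $p$ with $\red(p)\in\sU_S$ for which there is a $w\in P_S$ such that
\begin{equation}\label{eq:monomial}
-\log|a(p)|=\min_m\{v(a_m)+m_1w_1+\dots+m_kw_k\}
\end{equation}
for all $a=\sum_m a_mx^m\in K[x_1,\dots,x_d]$. The \emph{skeleton} is $S(\sX,H)=\bigcup_S\Delta_S$. Its structure as a polyhedral complex is as follows.
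\begin{itemize}
\item[(a)] The map $p\mapsto w=(-\log|x_i(p)|)_{1\le i\le k}$ is a homeomorphism $\Delta_S\to P_S$. It defines the integral $\Gamma$-affine structure, and we use it to identify $\Delta_S$ with $P_S$.
\item[(b)] The faces of $\Delta_S$ are the $\Delta_{S'}$ with $S\subset\overline{S'}$.
\end{itemize}
By \eqref{eq:monomial} and (A1), no non-zero element of $(R_S)_K$ vanishes at a point of $\Delta_S$. The points of the skeleton are therefore absolute values on $K(X)$, and every $f\in K(X)^\times$ defines a continuous function
\[
F_f=-\log|f|:S(\sX,H)\to\R.
\]

\begin{prop}\label{prop:PL}
For every $f\in K(X)^\times$ and every stratum $S$, the function $F_f$ is piecewise integral $\Gamma$-affine on $\Delta_S$.
\end{prop}

\begin{proof}
Choose a non-trivial relation $\sum_i a_if^i=0$ with $a_i\in K[x_1,\dots,x_d]$. At each point of $\Delta_S$, two of its non-zero terms have the same absolute value. At that point we have
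\[
F_f=(F_{a_i}-F_{a_j})/(j-i)
\]
for some $i<j$. By \eqref{eq:monomial}, there is thus a finite set $\Lambda$ of affine functions, with rational linear parts and constant terms in $\Gamma$, such that $F_f$ agrees at each point with a member of $\Lambda$.

The hyperplanes $\{\lambda=\lambda'\}$, for distinct $\lambda,\lambda'\in\Lambda$, cut $P_S$ into finitely many integral $\Gamma$-affine polyhedra $Q$ of dimension $k$. The interior of $Q$ is connected, and it is the disjoint union of its closed subsets $\{F_f=\lambda\}$. Hence $F_f$ equals a single $\lambda$ on the interior, and by continuity on $Q$.

It remains to show that the derivative of $F_f$ at an interior point $w$ of $Q$, along any $e\in\Z^k$, is an integer. What we have proved applies to every $g\in K(X)^\times$. So there is a pair $\nu(g)=(\alpha,\beta)\in\R\times\Q$ with
\[
F_g(w+te)=\alpha+\beta t\qquad\text{for all small }t\ge0.
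\]
The lexicographic order on pairs is the order of these germs of functions, so $\nu$ is a valuation on $K(X)$. It is non-negative on $R_S$, because all points of $\Delta_S$ reduce into $\sU_S$. By \eqref{eq:monomial}, it maps $K(x_1,\dots,x_d)^\times$ into $\R\times\Z$.

Let $W_0\subset W$ be the valuation rings of $\nu$ in $K(x_1,\dots,x_d)\subset K(X)$. Apply (A4) to the \'etale $W_0$-algebra $R_S\otimes_{R_0}W_0$ and the preimage of the maximal ideal of $W$. It shows that each non-zero element of $R_S$ is an element of $W_0$ times a unit of $W$. Since $K(X)=\Frac R_S$, we obtain $\nu(f)\in\R\times\Z$.
\end{proof}

\section{Faithful tropicalization}

We keep the notation of the previous section. For each stratum $S$, choose a finite set $E_S$ of non-zero generators of the $K^\circ$-algebra $R_S$ which includes the coordinates $x_1,\dots,x_k$.

\begin{lem}\label{lem:cut}
We have $\Delta_S=\{p\in S(\sX,H)\mid F_g(p)\ge0\text{ for all }g\in E_S\}$.
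\end{lem}

\begin{proof}
The inequalities say that $R_S$ maps into $\mathscr H(p)^\circ$. By uniqueness of the extension $\Spec\mathscr H(p)^\circ\to\sX$, this is equivalent to $\red(p)\in\sU_S$. In particular, they hold on $\Delta_S$.

Conversely, let $p\in S(\sX,H)$ reduce into $\sU_S$. By \ref{par:skeleton}(b), $p$ lies in the relative interior of some $\Delta_{S'}$. The coordinates $x_0,\dots,x_k$ of the building block of $S'$ then have absolute value less than $1$ at $p$, so $\red(p)\in S'$ by \ref{par:pairs}(i). Thus $S'$ meets $\sU_S$. This gives $S\subset\overline{S'}$, and so $p\in\Delta_{S'}\subset\Delta_S$.
\end{proof}

\begin{thm}\label{thm:faithful}
For every strictly semistable pair $(\sX,H)$ with generic fibre $X$, there are a dense open subset $U\subset X$ and a closed immersion $\varphi:U\to\Gm^n$ such that $\trop_\varphi$ maps $S(\sX,H)$ homeomorphically onto a closed subset of $\R^n$ and is unimodular on each canonical polyhedron.
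\end{thm}

\begin{proof}
Let $f_1,\dots,f_n$ be the elements of $\bigcup_S E_S$. Let $U$ be the intersection of the non-empty affine open subsets $\Spec\big((R_S)_K[g^{-1}:g\in E_S]\big)$ of $X$. As $X$ is separated, $U$ is affine and its coordinate ring is generated by the $f_i^{\pm1}$. So $\varphi=(f_1,\dots,f_n)$ is a closed immersion. The skeleton lies in $U^\an$, and $\trop_\varphi$ restricts on it to the continuous map $\Phi=(F_{f_1},\dots,F_{f_n})$.

On $\Delta_S=P_S$, the components of $\Phi$ include the coordinates $w_1,\dots,w_k$. Thus $\Phi|_{\Delta_S}$ is the graph embedding of a continuous map on $P_S$, which is piecewise integral $\Gamma$-affine by Proposition~\ref{prop:PL}. It is therefore injective, closed as a map to $\R^n$, and unimodular, with a coordinate projection as left inverse. As there are finitely many strata, $\Phi$ is a closed map.

Finally, suppose that $\Phi(p)=\Phi(q)$, and choose $S$ with $p\in\Delta_S$. Lemma~\ref{lem:cut} gives $q\in\Delta_S$, and hence $p=q$.
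\end{proof}

\section{Sections of tropicalizations}

\subsection{}\label{par:rho}
This section is independent of the previous two. Let $\varphi:U=\Spec A\to\Gm^n$ be a closed immersion of a variety of dimension $d$, with components $x_1,\dots,x_n\in A^\times$. For $f\in A$ and $\omega\in\Trop(U)$, put
\[
\rho_f(\omega)=\max_{p\in U_\omega}|f(p)|.
\]
The function $\rho_f$ is upper semicontinuous, because $\{\rho_f\ge c\}$ is the image of $\{|f|\ge c\}$ under the closed map $\trop_\varphi$.

We call $\xi\in U_\omega$ a \emph{greatest point} if $|f(\xi)|=\rho_f(\omega)$ for all $f\in A$. Since $A$ has dense image in the affinoid algebra of $U_\omega$, this holds exactly when the Shilov boundary of $U_\omega$ is $\{\xi\}$.

\begin{prop}\label{prop:greatest}
If $\omega\in\Trop(U)$ has tropical multiplicity one, then $U_\omega$ has a greatest point.
\end{prop}

\begin{proof}
Take $L$ and $t$ as in \ref{par:trop}. The scheme $U_L$ is integral because $K$ is algebraically closed. The map $(U_L)_\omega\to U_\omega$ is surjective, since any two valued extensions of $K$ embed in a common one. It therefore takes a greatest point to a greatest point. Replacing $K$ by $L$ and $U$ by $t^{-1}U_L$, we may assume that $\omega=0$ and that the initial degeneration is $\Spec\td R$, where
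\[
R=K^\circ[x_1^{\pm1},\dots,x_n^{\pm1}]\subset A.
\]
Every element of $A$ which is integral over $R$ is bounded by $1$ on $U_0$. We will find $\xi\in U_0$ such that $|f(\xi)|\le1$ forces $f$ to be integral over $R$.

\smallskip
\emph{Step 1: Noether normalization.}
Let $z$ be a variable. Consider the ring
\[
G=K^\circ[z,zx_1,\dots,zx_n]\subset A[z],
\]
graded by the degree in $z$, and let $u=z^{n+1}x_1\cdots x_n$ be the product of its generators. Then $G[u^{-1}]=R[z^{\pm1}]$.

By (A2), each graded piece of $G$ is finite free over $K^\circ$. So $\td G$ and $G_K$ have the same Hilbert function, and hence the same dimension $d+1$. As $\td K$ is infinite, there are $y_0,\dots,y_d\in G$ of degree one such that $\td G$ is finite over the subalgebra generated by their reductions. Lift a finite set of homogeneous module generators and apply Nakayama's lemma in each degree. This shows that $G$ is finite over $B=K^\circ[y_0,\dots,y_d]$. Since $\dim G_K=d+1$, the ring $B$ is a polynomial ring.

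\smallskip
\emph{Step 2: Hensel's lemma.}
The localization $B_{\fm B}$ is the valuation ring of the Gauss norm on $K(y)$. Its completion $V$ has value group $\Gamma$, maximal ideal $\fm V$ and residue field $\td K(y)$. By (A2), the domain $G\otimes_BB_{\fm B}$ is finite free over $B_{\fm B}$, so $C=G\otimes_BV$ is finite free over $V$. Using (A3), write
\[
C=C'\times C'',
\]
where $C'$ is the product of the local factors in which $u$ is a unit. Both factors are free over $V$. The element $u$ is nilpotent in the Artinian ring $C''/\fm C''$, so some power of $u$ is divisible in $C''$ by an element of $\fm$. Moreover,
\[
C'/\fm C'=\td C[u^{-1}]=\td R[z^{\pm1}]\otimes_{\td K[y]}\td K(y)
\]
is an Artinian localization of $\td R[z^{\pm1}]$. By hypothesis, $\td R[z^{\pm1}]$ has exactly one minimal prime, and the local ring at this prime is a field. Hence $C'/\fm C'$ is zero or a field. The homomorphism $R\subset G[u^{-1}]\to C'$ extends to $\iota:A\to C'_K$.

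\smallskip
\emph{Step 3: if $f\in A$ and $\iota(f)\in C'$, then $f$ is integral over $R$.}
For large $j$, the element $g=u^jf$ lies in $G_K$. Its image in $C'_K$ lies in $C'$. After increasing $j$, its image in $C''_K$ lies in $C''$, by Step~2.

Let $\chi$ be the characteristic polynomial of $g$ in the finite field extension $G\otimes_BK(y)$ of $K(y)$. Its coefficients lie in $K[y]$, because $g$ is integral over this normal ring. They also lie in $V$, because $\chi$ can be computed in a $V$-basis of $C$. So they lie in $K[y]\cap V=B\subset R[z]$. Setting $z=1$ in $\chi(g)=0$ shows that $(x_1\cdots x_n)^jf$ is integral over $R$. Hence so is $f$.

\smallskip
Since $U_0\ne\emptyset$, a constant of absolute value greater than $1$ is not integral over $R$. Step~3 therefore shows that $C'\neq0$, so $C'$ is local with maximal ideal $\fm C'$. Give $C'_K$ the maximum norm in a $V$-basis of $C'$. Every non-zero element is a scalar $c\in K^\times$ times an element of norm one, and the elements of norm one are exactly the units of $C'$. The norm is therefore multiplicative. Its composite with $\iota$ is a point $\xi\in U^\an$, and $\xi\in U_0$ because the $\iota(x_i)$ are units of $C'$.

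Let $f\in A$, and let $c\in K^\times$ satisfy $|c|\ge|f(\xi)|$. Step~3 applied to $f/c$ gives $\rho_f(0)\le|c|$. As $|K^\times|$ is dense in $\R_{>0}$, we conclude that $\rho_f(0)=|f(\xi)|$.
\end{proof}

The next lemma gives both continuity and uniqueness of the section.

\begin{lem}\label{lem:multiple}
Let $\Delta\subset\Trop(U)$ be a polyhedron of dimension $d$ and let $f\in A$ be non-zero. Then $f$ has a multiple $h\in A$ such that:
\begin{itemize}
\item[(a)] $\rho_h$ is continuous and positive on $\Delta$;
\item[(b)] $|h|$ is constant on $U_\omega$ for all $\omega$ in a dense subset $\Delta'$ of $\Delta$.
\end{itemize}
\end{lem}

\begin{proof}
After renumbering, $\omega_1,\dots,\omega_d$ are affine coordinates on the affine span of $\Delta$. For any non-zero polynomial $h=\sum_ma_mx^m$ in $x_1,\dots,x_d$, consider the continuous positive function
\[
N_h(\omega)=\max_m|a_m|\exp(-m_1\omega_1-\dots-m_d\omega_d).
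\]
Off finitely many hyperplanes of the affine span, and so on a dense subset $\Delta'\subset\Delta$, only one term attains this maximum. By the ultrametric inequality, $|h|\le N_h(\omega)$ on $U_\omega$ for every $\omega\in\Delta$, with equality on all of $U_\omega$ when $\omega\in\Delta'$. Upper semicontinuity of $\rho_h$ now gives $\rho_h=N_h$ on $\Delta$. Thus $h$ satisfies (a) and (b).

In particular, no such $h$ is zero in $A$, so $x_1,\dots,x_d$ form a transcendence basis of $K(U)$. By (A1), some such $h$ is a multiple of $f$.
\end{proof}

\begin{thm}\label{thm:section}
Let $\varphi:U\to\Gm^n$ be a closed immersion of a variety, and let $Z\subset\Trop(U)$ be any set of points of tropical multiplicity one. For $\omega\in Z$, the Shilov boundary of $\trop_\varphi^{-1}(\omega)$ is a single point $s(\omega)$, and the section $s:Z\to U^\an$ is continuous. If $Z$ lies in the closure of its interior in $\Trop(U)$, then $\trop_\varphi$ has no other continuous section over $Z$.
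\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop:greatest}. Fix a non-zero $f\in A$, so that $|f(s(\omega))|=\rho_f(\omega)$ on $Z$. Write $\Trop(U)$ as a finite union of closed polyhedra $\Delta$ of dimension $d$. For each of them, take $h=fg$ and $\Delta'$ from Lemma~\ref{lem:multiple}. Since $s(\omega)$ is multiplicative,
\begin{equation}\label{eq:product}
\rho_f\,\rho_g=\rho_h>0\qquad\text{on }Z\cap\Delta.
\end{equation}
On $Z\cap\Delta$, the function $\rho_f=\rho_h/\rho_g$ is therefore lower semicontinuous as well as upper semicontinuous. These finitely many closed sets cover $Z$, so $\rho_f$ is continuous on $Z$. As $f$ is arbitrary, $s$ is continuous.

Now assume that $Z$ lies in the closure of its interior, and let $s'$ be any continuous section over $Z$. For $\omega\in Z\cap\Delta'$ and $p=s'(\omega)$, Lemma~\ref{lem:multiple}(b) and \eqref{eq:product} give
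\[
|f(p)|\,|g(p)|=\rho_f(\omega)\,\rho_g(\omega)>0.
\]
Each factor on the left is at most the corresponding factor on the right, so $|f(s'(\omega))|=\rho_f(\omega)=|f(s(\omega))|$. The union of the sets $\Delta'$ is dense in $\Trop(U)$. Its intersection with the interior of $Z$ is thus dense in that interior, and hence in $Z$. By continuity, $|f\circ s'|=|f\circ s|$ on all of $Z$. As $f$ is arbitrary, $s'=s$.
\end{proof}

\begin{thebibliography}{DHLY22}

\bibitem[AI22]{AI22}
O.~Amini and H.~Iriarte, \emph{Geometry of higher rank valuations}, 2022, arXiv:2208.06237.

\bibitem[APW26]{APW26}
O.~Amini, M.~Piquerez, and L.~Wu, \emph{On solutions to tropical Monge--Amp\`ere equations}, 2026, arXiv:2610.25602.

\bibitem[Ber99]{Ber99}
V.~G. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.

\bibitem[BG84]{BG84}
R.~Bieri and J.~R.~J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

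\bibitem[BGR84]{BGR84}
S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss., vol. 261, Springer, 1984.

\bibitem[BPR16]{BPR16}
M.~Baker, S.~Payne, and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3} (2016), 63--105. Numbering as in arXiv:1104.0320v2.

\bibitem[CHW14]{CHW14}
M.~A. Cueto, M.~H\"abich, and A.~Werner, \emph{Faithful tropicalization of the Grassmannian of planes}, Math. Ann. \textbf{360} (2014), 391--437.

\bibitem[DHLY22]{DHLY22}
A.~Ducros, E.~Hrushovski, F.~Loeser, and J.~Ye, \emph{Tropical functions on a skeleton}, 2022, arXiv:2210.04003.

\bibitem[DP16]{DP16}
J.~Draisma and E.~Postinghel, \emph{Faithful tropicalisation and torus actions}, Manuscripta Math. \textbf{149} (2016), 315--338.

\bibitem[Duc12]{Duc12}
A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et th\'eorie des mod\`eles}, Confluentes Math. \textbf{4} (2012), no.~4, 1250007.

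\bibitem[GRW16]{GRW16}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Skeletons and tropicalizations}, Adv. Math. \textbf{294} (2016), 150--215, arXiv:1404.7044.

\bibitem[GRW17]{GRW17}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Tropical skeletons}, Ann. Inst. Fourier \textbf{67} (2017), 1905--1961.

\bibitem[Gub07]{Gub07}
W.~Gubler, \emph{Tropical varieties for non-Archimedean analytic spaces}, Invent. Math. \textbf{169} (2007), 321--376.

\bibitem[Gub13]{Gub13}
W.~Gubler, \emph{A guide to tropicalizations}, Contemp. Math., vol. 589, Amer. Math. Soc., 2013, pp.~125--189.

\bibitem[KY16]{KY16}
S.~Kawaguchi and K.~Yamaki, \emph{Effective faithful tropicalizations associated to adjoint linear systems}, 2016, arXiv:1612.01099.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks project}, chapter ``More on Algebra'', section ``Extensions of valuation rings''.

\bibitem[Wer15]{Wer15}
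A.~Werner, \emph{Analytification and tropicalization over non-archimedean fields}, 2015, arXiv:1506.04846.

\end{thebibliography}

\end{document}
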